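\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\TT{\mathbb T}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\LL{\mathbb L}
\def\cF{\mathcal F}\def\cP{\mathcal P}\def\cM{\mathcal M}
\def\Ls{L^3_{\rm s}}\def\Tb{T_{\rm b}}

\begin{document}

\title[Optimal almost global existence for the stochastic Navier-Stokes equations]{Optimal almost global existence and blow-up for the stochastic Navier-Stokes equations in $L^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how likely a small solution of the stochastic Navier-Stokes equations on $\TT^3$ is to be global. The noise coefficient is Lipschitz on bounded subsets of $L^3$, grows at most linearly, and satisfies $\|\sigma(t,u)\|_{\LL^2}\le\kappa\|\nabla u\|_{L^2}$. If $\kappa\le\sqrt2$, the probability of blow-up is at most $(C\epsilon)^{1+2/\kappa^2}$, where $\epsilon$ is the norm of the $L^3$ datum in any one of the critical spaces $B^{-1+3/q}_{q,\infty}$, $3<q<\infty$. Using the recent construction of a singularity for the smoothly forced deterministic equations, we show that the exponent, the threshold $\sqrt2$, and the restriction $q<\infty$ are all optimal. In particular, arbitrarily small smooth data can blow up with positive probability under an arbitrarily weak multiplicative noise.
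\end{abstract}

\maketitle

\section{Introduction}

We study the Navier-Stokes equations with a multiplicative It\^o noise (SNSE),
\begin{equation}\label{SNSE}
 du=\bigl(\Delta u-\cP((u\cdot\nabla)u)\bigr)\,dt+\sigma(t,u)\,dW,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on the torus $\TT^3$. Here $\cP$ is the Leray projector, $W$ is a cylindrical Wiener process, and $\sigma(t,0)=0$. The datum $u_0$ is a random divergence-free field with zero mean in the critical space $L^3$.

Without noise, the solution is global if $u_0$ is small in $L^3$ \cite{K}, in $B^{-1+3/q}_{q,\infty}$ with $q<\infty$ \cite{Can}, or in $BMO^{-1}$ \cite{KT}. The stochastic theory goes back to Bensoussan and Temam \cite{BeT}, and local strong solutions with $H^1$ data were constructed by Glatt-Holtz and Ziane \cite{GZ}. Since a noise can make a small solution large, the small data results for \eqref{SNSE} assert \emph{almost global} existence: the probability of blow-up tends to zero with the datum. This was proved by Kim \cite{Ki} in $H^s$ with $s>1/2$, by Kukavica, Xu, and Ziane \cite{KXZ} in subcritical Lebesgue spaces, and by Du and Zhang \cite{DZ} in critical Besov spaces on the whole space. Agresti and Veraar \cite{AV} obtained existence for large times with high probability for small data in $B^{-1+3/q}_{q,r}$ with $q<6$ and $r<\infty$; they allow transport noise, which we do not. For the opposite regime, in which a suitably chosen noise prevents blow-up with high probability, see \cite{A,BK,GV}.

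The closest work is that of Kukavica and Xu \cite{KX}. They assume that $\sigma$ is Lipschitz both in $L^3$ and in $L^6$, with a sufficiently small constant $\epsilon_\sigma$. They prove that for each $p_0>0$ there is $\epsilon_0>0$ such that data of size $\epsilon_0$ in $L^3$ generate solutions that are global with probability at least $1-p_0$. With Ayd{\i}n, they then treated small $H^{1/2}$ data \cite{AKX1} and local solutions with large $L^3$ data \cite{AKX2}. These results leave three questions. How weak must the noise be? How small is the probability of blow-up? Is it in fact zero for small enough data?

We answer these questions for coefficients that are Lipschitz on bounded subsets of $L^3$ and grow at most linearly. The relevant parameter is the constant $\kappa$ in the inequality $\|\sigma(t,u)\|_{\LL^2}\le\kappa\|\nabla u\|_{L^2}$. For $\kappa\le\sqrt2$ and a nonrandom datum, the lifespan $T^*$ satisfies
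\[
 \PP(T^*<\infty)\le \bigl(C\|u_0\|_{B^{-1+3/q}_{q,\infty}}\bigr)^{1+2/\kappa^2},\qquad 3<q<\infty .
\]
No hypothesis in $L^6$ is needed, and neither the Lipschitz constant of $\sigma$ nor $\|u_0\|_{L^3}$ has to be small. Conversely, there is a coefficient for which the same power is a lower bound. Almost global existence fails if $\kappa>\sqrt2$, and it fails for every $\kappa>0$ if smallness is measured in $BMO^{-1}$. The lower bounds use as an input the finite-time blow-up for the smoothly forced Navier-Stokes equations, due to OpenAI \cite{O} and reproved by Lei and Ren \cite{LR}. The upper bound does not use it. Remark~\ref{R2} describes a subclass of coefficients for which we do not decide whether blow-up occurs.

The condition $(p-1)\kappa^2\le2$ is the familiar one for the $p$-th moment of the $L^2$ norm; see, e.g., \cite{BV}. The difficulty is to transfer this exponent, without loss, to a critical norm. We use a Lyapunov function that equals $\|u\|_{L^2}^p$ when the ratio $\|u\|_{L^3}/\|u\|_{L^2}$ is moderate, and is a multiple of $\|u\|_{L^3}^p$ when it is large. In the second region, and in the transition, the dissipation dominates all It\^o terms.

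To produce blow-up with positive probability by steering toward a controlled singular solution is an idea used by de Bouard and Debussche \cite{BD} for the Schr\"odinger equation. Here the singular solution $U$ is not known to be stable, so it has to be followed all the way to the singular time. We do this with a noise proportional to $u-U$, in the spirit of stabilization by noise \cite{ACW}. The rate at which the solution escapes from a neighborhood of $U$ turns out to be bounded by a multiple of $1+\|\nabla U\|_{L^2}^2$, which is integrable by the energy inequality.

Section~\ref{sec2} contains the main statements and two auxiliary results. The upper bound is proved in Section~\ref{sec3} and the lower bounds in Section~\ref{sec4}.

\section{Preliminaries and auxiliary results}\label{sec2}

\subsection{Notation and main results}
Let $\TT^3=(\mathbb R/2\pi\mathbb Z)^3$ carry the normalized Lebesgue measure. We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the $L^2$ pairing. The space $\Ls$ consists of the divergence-free fields in $L^3$ with zero mean. We fix $C_S\ge1$ such that, for such fields,
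\[
 \|u\|_2\le\|\nabla u\|_2,\qquad \|u\|_2\le\|u\|_3\le C_S\|\nabla u\|_2 .
\]
Let $Q(u,v)_{ij}=(\cP(u_iv))_j$, so that $\nabla\cdot Q(u,v)=\cP((u\cdot\nabla)v)$ if $\nabla\cdot u=0$. Put
\[
 L^p_T=L^p((0,T)\times\TT^3),\qquad Y_T=C([0,T];\Ls)\cap L^5_T,\qquad D(v)=\sum_{j=1}^3\bigl\|\nabla(|v_j|^{3/2})\bigr\|_2^2 .
\]
For $v$ with zero mean,
\begin{equation}\label{Sob}
 \|v\|_9^3\le CD(v),\qquad \|v\|_5^5\le\|v\|_3^2\|v\|_9^3\le C\|v\|_3^2D(v);
\end{equation}
see \cite[Section~2.1]{KX} for the first inequality. For $3<q<\infty$, let
\[
 \|f\|_{B_q}=\sup_{t>0}\,t^{\frac12-\frac3{2q}}\|e^{t\Delta}f\|_q .
\]
On fields with zero mean this is equivalent to the norm of $B^{-1+3/q}_{q,\infty}$, and $\|f\|_{B_q}\le C_q\|f\|_3$.

We fix a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions, with a sequence $W=(W_k)_{k\geq1}$ of independent Brownian motions. For a sequence $g=(g_k)$ in $\Ls$, set $\|g\|_{\LL^p}=\|(\sum_k|g_k|^2)^{1/2}\|_p$, and let $\LL^3$ be the space of sequences with $\|g\|_{\LL^3}<\infty$. The coefficient $\sigma\colon[0,\infty)\times\Omega\times\Ls\to\LL^3$ is progressively measurable. We assume that, for all $t$ and $\omega$,
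\begin{align}
 \|\sigma(t,u)-\sigma(t,v)\|_{\LL^3}&\le L_R\|u-v\|_3 &&\text{if }\|u\|_3,\|v\|_3\le R,\label{A1}\\
 \|\sigma(t,u)\|_{\LL^3}&\le K\|u\|_3, &&\label{A2}\\
 \|\sigma(t,u)\|_{\LL^2}&\le\kappa\|\nabla u\|_2 &&\text{if }u\in H^1,\label{A3}
\end{align}
where $L_R$ (for $R>0$) and $K$ are arbitrary constants. Note that \eqref{A2} implies \eqref{A3} with $\kappa=C_SK$.

A \emph{solution} is a pair $(u,\tau)$, where $\tau$ is a stopping time with values in $(0,\infty]$ and $u$ is an adapted process, such that almost surely $u\in Y_t$ for all $t<\tau$ and
\[
 (u(t),\phi)=(u_0,\phi)+\int_0^t\bigl((u,\Delta\phi)+(Q(u,u),\nabla\phi)\bigr)\,ds+\int_0^t(\sigma(s,u),\phi)\,dW,\qquad t<\tau,
\]
for all smooth $\phi$. It is \emph{maximal} if every solution is a restriction of it. By \eqref{Sob}, the solutions of \cite{KX} belong to this class.

\begin{Theorem}[Almost global existence with the optimal rate]\label{T1}
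Assume \eqref{A1}--\eqref{A3}, and let $u_0$ be $\cF_0$-measurable with values in $\Ls$. Then \eqref{SNSE} has a unique maximal solution $(u,T^*)$. Suppose that $0<\kappa\le\sqrt2$, and set
\[
 p=1+\frac2{\kappa^2}.
\]
\begin{enumerate}
\item[(i)] For every $q\in(3,\infty)$,
\begin{equation}\label{main}
 \PP(T^*<\infty\mid\cF_0)\le\bigl(C\|u_0\|_{B_q}\bigr)^p,
\end{equation}
where $C$ depends only on $q$ and on an upper bound for $K/\kappa$.
\item[(ii)] There are absolute constants $\delta_0,C>0$ such that $T^*=\infty$ almost surely on the event $\{\sup_{t<T^*}\|u(t)\|_3<\delta_0\}$, and
\begin{equation}\label{tail}
 \PP\Bigl(\sup_{t<T^*}\|u(t)\|_3\ge\lambda\Bigm|\cF_0\Bigr)\le\Bigl(C\Bigl(1+\frac K\kappa\Bigr)\frac{\|u_0\|_3}{\lambda}\Bigr)^p,\qquad 0<\lambda\le\delta_0 .
\end{equation}
\item[(iii)] If $\kappa<1$ and $\tau$ is the first time at which $\|u\|_3\ge\delta_0$, then
\[
 \EE\Bigl[\sup_{t\le\tau}\|u(t)\|_3^3+\int_0^\tau D(u)\,dt\Bigm|\cF_0\Bigr]\le C_{K,\kappa}\|u_0\|_3^3 .
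\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R1}
The $L^3$ hypotheses of \cite[Theorem~2.1]{KX} give \eqref{A1}--\eqref{A3} with $K=C\epsilon_\sigma$ and $\kappa=C_SK$. Hence (ii) and (iii) yield the almost global existence and the energy estimate of that paper, with a failure probability at most $(C\epsilon_0)^{c/\epsilon_\sigma^2}$ when $\|u_0\|_3\le\epsilon_0\le 1/C$. The constants $c$ and $C$ do not depend on $\epsilon_\sigma$. Thus, for a fixed small datum, the failure probability is exponentially small in $\epsilon_\sigma^{-2}$.
\end{Remark}

To state the converse, let $\varphi(x)=(0,0,\sqrt2\cos x_1)$. Then $\|\varphi\|_2=\|\nabla\varphi\|_2=1$ and $\Delta\varphi=-\varphi$. Denote by $\mathcal B$ the event on which $T^*<\infty$ and $\|u(t)\|_3\to\infty$ as $t\uparrow T^*$.

\begin{Theorem}[Blow-up and optimality]\label{T2}
There is an absolute constant $c>0$ with the following property. In each of the cases below, there is a nonrandom coefficient $\sigma$, acting on $W_1$ only and satisfying \eqref{A1}--\eqref{A3} with the given $\kappa$ and with $K=2\kappa$, for which the stated conclusion holds.
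\begin{enumerate}
\item[(i)] Let $0<\kappa\le\sqrt2$. For every $\epsilon\in(0,1/16]$, the datum $u_0=\epsilon\varphi$ gives
\[
 \PP(\mathcal B)\ge(c\epsilon)^{1+2/\kappa^2}.
\]
\item[(ii)] Let $\kappa>\sqrt2$. There is a sequence $\epsilon_n\to0$ such that $u_0=\epsilon_n\varphi$ gives $\PP(\mathcal B)\ge c$.
\item[(iii)] Let $\kappa>0$. There are smooth nonrandom data $u_0=\partial_1\Psi_n$, with $\|\Psi_n\|_\infty\to0$, that give $\PP(\mathcal B)\ge c\exp(-1/(c\kappa^2))$. These data tend to zero in $BMO^{-1}$ and in $B^{-1}_{\infty,\infty}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R2}
Theorem~\ref{T2} shows that \eqref{main} is optimal in the class \eqref{A1}--\eqref{A3}, even among nonrandom coefficients. The coefficients that we construct are not globally Lipschitz. If $\sigma$ may depend on $\omega$, then in (i) it can be taken linear in $u$, with norm at most $\kappa$ on $L^2$ and on $L^3$; see Remark~\ref{R3}. We do not decide whether blow-up occurs for a coefficient that is both nonrandom and globally Lipschitz, as in \cite{KX}. The exponent in \eqref{tail} is optimal in that subclass as well. Indeed, for $\sigma(u)\,dW=\kappa u\,dW_1$ and $u_0=\epsilon\varphi$, the solution is a geometric Brownian motion times $\varphi$, and the left side of \eqref{tail} equals $(\|u_0\|_3/\lambda)^p$ when $\lambda\ge\|u_0\|_3$.
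\end{Remark}

\subsection{Auxiliary results}
Throughout, $\cM$ denotes a continuous local martingale, which may change from line to line. We write $dX\le b\,dt+d\cM$ if $\int_0^tb\,ds+\cM_t-X_t$ is continuous, adapted, and nondecreasing. Then $X$ is a semimartingale, and It\^o's formula yields a corresponding inequality for every $C^2$ function that is monotone in $X$.

The first lemma is a variant of the $L^p$ energy estimates in \cite{KXZ,KX}.

\begin{Lemma}[The stochastic heat equation]\label{Lheat}
Let $v_0\in L^3(\Omega;\Ls)$ be $\cF_0$-measurable. Let $F\in L^3(\Omega;L^{5/2}_T)$ and $g\in L^3(\Omega;L^2(0,T;\LL^3))$ be progressively measurable, with $\nabla\cdot F$ divergence-free. Then the equation $dv=(\Delta v+\nabla\cdot F)\,dt+g\,dW$ with $v(0)=v_0$ has a unique solution, and
\begin{equation}\label{lin}
 \EE\|v\|_{Y_T}^3\le C\,\EE\Bigl[\|v_0\|_3^3+\|F\|_{L^{5/2}_T}^3+\|g\|_{L^2(0,T;\LL^3)}^3\Bigr]
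\end{equation}
with an absolute constant $C$. Moreover,
\begin{equation}\label{Ito3}
 d\|v\|_3^3+\tfrac23D(v)\,dt\le\Bigl(6\int|v||F|^2\,dx+3\|v\|_3\|g\|_{\LL^3}^2\Bigr)dt+3(|v|v,g)\,dW .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lheat}]
Uniqueness follows by taking Fourier coefficients. First let the data be trigonometric polynomials of a fixed degree, so that the equation is a linear SDE. Apply It\^o's formula to $\|v\|_3^3$. The second order term is at most $3\|v\|_3\|g\|_{\LL^3}^2$, and
\[
 3(|v|v,\Delta v+\nabla\cdot F)\le\int\bigl(-3|v||\nabla v|^2+6|v||\nabla v||F|\bigr)\le\int\bigl(-\tfrac32|v||\nabla v|^2+6|v||F|^2\bigr).
\]
Since $D(v)\le\frac94\int|v||\nabla v|^2$, we obtain \eqref{Ito3}.

By \eqref{Sob}, we have $\|v\|_{Y_T}^3\le C(\sup_t\|v\|_3^3+\int_0^TD(v)\,dt)$. Also, $\int|v||F|^2\le\|v\|_5\|F\|_{5/2}^2$. With the norms of $F$ and $g$ as in \eqref{lin}, the Burkholder-Davis-Gundy inequality therefore gives
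\[
 \EE\|v\|_{Y_T}^3\le C\,\EE\bigl[\|v_0\|_3^3+\|v\|_{Y_T}(\|F\|^2+\|g\|^2)+\|v\|_{Y_T}^2\|g\|\bigr].
\]
The left side is finite, so Young's inequality yields \eqref{lin}.

For general data, take Fej\'er means. By \eqref{lin}, the corresponding solutions converge in $L^3(\Omega;Y_T)$. Along a subsequence, all terms in the integrated form of \eqref{Ito3} other than the one with $D$ converge uniformly in time, almost surely. The remaining term is handled by Fatou's lemma, as $D$ is lower semicontinuous on $L^3$.
\end{proof}

By stopping, \eqref{Ito3} remains valid when the norms of the data are only almost surely finite. The next result is used only in Section~\ref{sec4}. We state it as in \cite[Corollary~1.3]{LR}.

\begin{Theorem}[OpenAI \cite{O}; Lei and Ren \cite{LR}]\label{Tforced}
There exist $t_0\in(0,1)$, $c,\gamma>0$, a compact set $\mathcal K\subset\mathbb R^3$, a force $f_0\in C_c^\infty((0,\infty)\times\mathbb R^3)$, and $V,\pi\in C^\infty([0,1)\times\mathbb R^3)$ such that
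\[
 \partial_tV+(V\cdot\nabla)V+\nabla\pi=\Delta V+f_0,\qquad\nabla\cdot V=0 .
\]
The functions $V(t)$ and $\pi(t)$ are supported in $\mathcal K$ and vanish for $t\le t_0$. Moreover, $\nabla V\in L^2((0,1)\times\mathbb R^3)$, and $\|V(t)\|_{L^\infty}\ge c(1-t)^{-1/2-\gamma}$ for all $t$ sufficiently close to $1$.
\end{Theorem}

\section{Global solutions with small data}\label{sec3}

\subsection{Construction of the maximal solution}
We truncate the nonlinearity by means of the space-time $L^5$ norm. This is small on short intervals whatever the size of the datum, so no subcritical norm is required. The same pair of norms is used for the tamed equations in \cite{PK}.

\begin{Lemma}[The maximal solution]\label{Lmax}
Under \eqref{A1} and \eqref{A2}, there is a unique maximal solution $(u,T^*)$. Almost surely on $\{T^*<\infty\}$, we have $\|u\|_{Y_t}\to\infty$ as $t\uparrow T^*$.
\end{Lemma}

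\begin{proof}[Proof of Lemma~\ref{Lmax}]
Assume first that $\sigma$ is globally Lipschitz with a constant $L$, and that $u_0\in L^3(\Omega;\Ls)$. For $\delta>0$, put
\[
 \theta_v(t)=\min\bigl\{1,(2-\|v\|_{L^5_t}/\delta)_+\bigr\},\qquad F(v)=-\theta_vQ(v,v).
\]
Given two paths, label them so that $\|\tilde v\|_{L^5_t}$ reaches $2\delta$ no later than $\|v\|_{L^5_t}$ does. In the identity
\[
 F(\tilde v)-F(v)=(\theta_v-\theta_{\tilde v})Q(v,v)+\theta_{\tilde v}\bigl(Q(v,v)-Q(\tilde v,\tilde v)\bigr),
\]
the first term vanishes once $\|v\|_{L^5_t}\ge2\delta$, and the second vanishes once either norm is at least $2\delta$. Since $|\theta_v-\theta_{\tilde v}|\le\|v-\tilde v\|_{L^5_T}/\delta$, we get
\begin{equation}\label{contr}
 \|F(v)-F(\tilde v)\|_{L^{5/2}_T}+\|\sigma(\cdot,v)-\sigma(\cdot,\tilde v)\|_{L^2(0,T;\LL^3)}\le C(\delta+L\sqrt T)\|v-\tilde v\|_{Y_T}.
\end{equation}
Fix a small absolute constant $\delta$ and a small $T=T(L)$. By \eqref{lin}, the map that sends $v$ to the solution of the heat equation with the data $(u_0,F(v),\sigma(\cdot,v))$ is a contraction on the adapted processes in $L^3(\Omega;Y_T)$. Its fixed point solves \eqref{SNSE} until the time $T$ or until $\|u\|_{L^5_t}=\delta$, whichever comes first.

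We restart at this positive stopping time and iterate. Each step either lasts for a time $T$ or increases $\|u\|_{L^5_t}^5$ by $\delta^5$. Hence we obtain a solution whose $L^5_t$ norm diverges at the end of its lifespan, whenever the latter is finite.

Next, consider two solutions under \eqref{A1}. Stop them when one of the $L^5_t$ norms reaches $\delta$, when one of the $L^3$ norms reaches $R$, at the time $T(L_R)$, or when one of them ceases to exist. By \eqref{lin} and \eqref{contr}, they agree up to this time. Iterating, and then letting $R\to\infty$, we obtain uniqueness.

In the general case, apply the construction to the datum $u_0\mathbf 1_{\{\|u_0\|_3<R\}}$ and the coefficient $\sigma(t,\pi_Ru)$, where $\pi_R$ is the radial retraction onto the ball of radius $R$ in $\Ls$. On $\{\|u_0\|_3<R\}$, stop the solution when its $L^3$ norm reaches $R$. These solutions are consistent as $R\to\infty$. Their union has the stated blow-up property, and is therefore maximal.
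\end{proof}

\subsection{Control of the $L^3$ norm}
Write $y_2=\|u\|_2$, $y_3=\|u\|_3$, and $\sigma=\sigma(t,u(t))$. For $t<T^*$ we have $Q(u,u)\in L^2_t$. The variational theory of the heat equation \cite[Chapter~4]{LiR} thus gives $u\in L^2(0,t;H^1)$ and
\begin{equation}\label{E2}
 dy_2^2=\bigl(-2\|\nabla u\|_2^2+\|\sigma\|_{\LL^2}^2\bigr)dt+2(u,\sigma)\,dW .
\end{equation}
By \eqref{Sob}, we have $\int|u||Q(u,u)|^2\le C\|u\|_5^5\le Cy_3^2D(u)$. Hence there is an absolute constant $\delta_0>0$ such that, as long as $y_3\le\delta_0$,
\begin{equation}\label{E3}
 dy_3^3+\tfrac13D(u)\,dt\le3K^2y_3^3\,dt+3(|u|u,\sigma)\,dW .
\end{equation}
Let $\tau=\inf\{t<T^*:y_3\ge\delta_0\}$, with $\inf\emptyset=\infty$. By \eqref{E3}, the integral of $D(u)$ over $(0,\tau\wedge T^*\wedge n)$ is almost surely finite for every $n$. By \eqref{Sob} and Lemma~\ref{Lmax},
\begin{equation}\label{cont}
 T^*=\infty\quad\text{almost surely on }\{\tau=\infty\}.
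\end{equation}

\begin{Lemma}[A supermartingale at the optimal exponent]\label{Lsuper}
If $\kappa\le\sqrt2$ and $p=1+2/\kappa^2$, then \eqref{tail} holds.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lsuper}]
By uniqueness, a solution that reaches $0$ stays there. We may therefore work up to the minimum of $\tau$ and the first time at which $y_2\le1/n$, and let $n\to\infty$ at the end.

Put $r=y_3/y_2\ge1$. The inequalities $y_3^2\le Cy_2\|\nabla u\|_2$ and $y_3^7\le y_2^4\|u\|_9^3$ give
\begin{equation}\label{r4}
 \|\nabla u\|_2^2\ge c\,r^4y_2^2,\qquad D(u)\ge c\,r^4y_3^3 .
\end{equation}
Let $\alpha_2=(u,\sigma)/y_2^2$ and $\alpha_3=(|u|u,\sigma)/y_3^3$. These $\ell^2$-valued processes satisfy $|\alpha_2|\le\|\sigma\|_{\LL^2}/y_2\le Kr$ and $|\alpha_3|\le K$. By \eqref{E2}, \eqref{E3}, and \eqref{r4},
\[
 d\log y_2=b_2\,dt+\alpha_2\,dW,\qquad d\log y_3\le b_3\,dt+\alpha_3\,dW,
\]
where
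\[
 b_2=\frac{-\|\nabla u\|_2^2+\frac12\|\sigma\|_{\LL^2}^2}{y_2^2}-|\alpha_2|^2\le-cr^4+K^2r^2,\qquad b_3=-cr^4+K^2 .
\]

Choose $H\in C^2(\mathbb R)$ with $H=0$ on $(-\infty,0]$, $H'=1$ on $[1,\infty)$, $0\le H'\le1$, and $|H''|\le2$. For a constant $M\ge1$ to be chosen, define
\[
 G=\log y_2+H\bigl(\log(r/M)\bigr).
\]
The derivatives of $G$ with respect to $\log y_2$ and $\log y_3$ are $1-H'$ and $H'$, and both are nonnegative. Therefore
\[
 de^{pG}\le pe^{pG}J\,dt+d\cM,
\]
where
\[
 J=(1-H')b_2+H'b_3+\tfrac12H''|\alpha_2-\alpha_3|^2+\tfrac p2\bigl|(1-H')\alpha_2+H'\alpha_3\bigr|^2 .
\]
If $r\le M$, then $H'=H''=0$. Using $p\ge2$, the assumption \eqref{A3}, and $(p-1)\kappa^2=2$, we get
\[
 J=b_2+\tfrac p2|\alpha_2|^2\le y_2^{-2}\Bigl(-\|\nabla u\|_2^2+\frac{p-1}2\|\sigma\|_{\LL^2}^2\Bigr)\le0 .
\]
If $r>M$, then $J\le-cr^4+CpK^2r^2$. Since $K\sqrt p\le2K/\kappa$, this is nonpositive for $M=C_0(1+K/\kappa)$, where $C_0$ is a large absolute constant.

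Thus the stopped process $e^{pG}$ is a nonnegative local supermartingale. From $s-1\le H(s)\le s_+$ we obtain $y_3/(3M)\le e^G\le y_3$. The maximal inequality now bounds the left side of \eqref{tail} by $(3M\|u_0\|_3/\lambda)^p$.
\end{proof}

\subsection{Smallness in a Besov norm}
We now show that a datum that is small in $B_q$ is likely to become small in $L^3$ by the time~$1$.

\begin{Lemma}[The initial layer]\label{Llayer}
Let $\kappa\le\sqrt2$, $p=1+2/\kappa^2$, and $3<q<\infty$. There are $\epsilon_q,\delta_1>0$, depending only on $q$, with the following property. If $\epsilon:=\|u_0\|_{B_q}\le\epsilon_q$ almost surely, then there is an event $\Omega_1\in\cF_1$ on which $T^*>1$, and
\[
 \delta_1^p\,\PP(\Omega_1^c\mid\cF_0)+\EE\bigl[\mathbf 1_{\Omega_1}\|u(1)\|_3^p\bigm|\cF_0\bigr]\le(C\epsilon)^p .
\]
The constant $C$ depends only on $q$ and on an upper bound for $K/\kappa$.
\end{Lemma}

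\begin{proof}[Proof of Lemma~\ref{Llayer}]
Define $\rho\in(2,\infty)$ by $2/\rho+3/q=1$. We first recall the construction of the deterministic solution \cite{K,Can}. Let $B(a,b)(t)=\int_0^te^{(t-s)\Delta}\nabla\cdot Q(a,b)\,ds$. For $\ell\in\{q,5\}$ and $t\le1$,
\begin{equation}\label{Kato}
 \|B(a,b)(t)\|_\ell\le C_q\int_0^t(t-s)^{-1+1/\rho}\|a(s)\|_q\|b(s)\|_\ell\,ds .
\end{equation}
If $\epsilon_q$ is small, Picard iteration in the norm $\sup_{t\le1}t^{1/\rho}\|a(t)\|_q$ gives an $\cF_0$-measurable solution of $a=e^{t\Delta}u_0-B(a,a)$ with
\begin{equation}\label{abound}
 \|a(t)\|_3\le\|a(t)\|_q\le2\epsilon t^{-1/\rho},\qquad0<t\le1 .
\end{equation}
Substitute $s=\theta t$ in \eqref{Kato} and use Minkowski's inequality. This shows that the norm of $B(a,\cdot)$ on $L^5_1$ is at most
\[
 C_q\epsilon\int_0^1(1-\theta)^{-1+1/\rho}\theta^{-1/\rho-1/5}\,d\theta\le\frac12 .
\]
By Lemma~\ref{Lheat}, $e^{t\Delta}u_0\in L^5_1$, so the Neumann series $a=\sum_n(-B(a,\cdot))^ne^{t\Delta}u_0$ converges in $L^5_1$. The same lemma then gives $a\in Y_1$.

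The difference $v=u-a$ solves the heat equation with $v(0)=0$, $g=\sigma(t,u)$, and $F=-Q(v,v)-Q(a,v)-Q(v,a)$. Put $y=\|v\|_3$. For $\ell\in\{q,5\}$, H\"older's inequality and interpolation give
\[
 \int|v|\bigl(|Q(a,v)|^2+|Q(v,a)|^2\bigr)\le C_q\|a\|_\ell^2\|v\|_{3\ell/(\ell-2)}^3\le C_q\|a\|_\ell^2\,y^{3-9/\ell}\|v\|_9^{9/\ell}.
\]
We use Young's inequality and \eqref{Sob}, and treat $Q(v,v)$ as in \eqref{E3}. As long as $y\le\delta_1$, with $\delta_1$ small, we obtain
\begin{equation}\label{Ev}
 dy^3+\tfrac13D(v)\,dt\le3\bigl(\mu y^3+y\|\sigma\|_{\LL^3}^2\bigr)dt+3(|v|v,\sigma)\,dW,
\end{equation}
where
\[
 \mu=C_q\min\{\|a\|_q^\rho,\|a\|_5^5\}.
\]
The function $\mu$ is integrable on $(0,1)$. Let $\beta=3/(2q)$. By \eqref{abound}, we also have $\mu\le\beta/(2t)$ if $\epsilon_q$ is small. Let $\tau_1$ be the minimum of $1$ and the first time at which $y=\delta_1$. The argument leading to \eqref{cont} shows that $\tau_1<T^*$ almost surely.

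Set $m=\max\{p,6\}$ and $k=K\sqrt m\le4K/\kappa$. By \eqref{Ev},
\[
 dy^m\le m\Bigl(\mu y^m+\frac m2y^{m-2}\|\sigma\|_{\LL^3}^2\Bigr)dt+d\cM .
\]
By \eqref{A2} and \eqref{abound}, we have $\frac m2\|\sigma\|_{\LL^3}^2\le k^2y^2+t^{-1+\beta}z^2$, where $z=2k\epsilon t^{\beta/2}$. Since $y^{m-2}z^2\le y^m+z^m$, it follows that
\[
 dy^m\le m\bigl(\nu y^m+t^{-1+\beta}z^m\bigr)dt+d\cM,\qquad\nu=\mu+k^2+t^{-1+\beta}.
\]
The function $\nu$ is $\cF_0$-measurable and integrable, and $\int_s^1\nu\le\frac\beta2\log(1/s)+k^2+1/\beta$. We multiply by $\exp(m\int_t^1\nu)\ge1$ and use $y(0)=0$. This gives
\[
 \EE[y(\tau_1)^m\mid\cF_0]\le\int_0^1e^{m\int_s^1\nu}\,m\,s^{-1+\beta}z(s)^m\,ds\le\frac m\beta\bigl(2ke^{k^2+1/\beta}\epsilon\bigr)^m\le(C\epsilon)^m .
\]
By H\"older's inequality, $\EE[y(\tau_1)^p\mid\cF_0]\le(C\epsilon)^p$. Take $\Omega_1=\{\tau_1=1\}$. On its complement $y(\tau_1)=\delta_1$, while on $\Omega_1$ we have $\|u(1)\|_3\le y(\tau_1)+2\epsilon$.
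\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Existence and uniqueness are given by Lemma~\ref{Lmax}, and (ii) by \eqref{cont} and Lemma~\ref{Lsuper}.

For (i), the assertion is trivial on $\{\|u_0\|_{B_q}>\epsilon_q\}$ if $C\ge1/\epsilon_q$. Replacing $u_0$ by zero on this event, we may use Lemma~\ref{Llayer}. Part (ii), applied from the time $1$ with $\lambda=\delta_0$, shows that
\[
 \PP(T^*<\infty\mid\cF_1)\le\bigl(C(1+K/\kappa)\|u(1)\|_3\bigr)^p\qquad\text{on }\Omega_1 .
\]
Taking the conditional expectation with respect to $\cF_0$ and using Lemma~\ref{Llayer}, we get \eqref{main}.

For (iii), we may assume that $\|u_0\|_3<\delta_0$. Since $\kappa<1$, we have $p>3$, and the bound for the supremum follows by integrating \eqref{tail} against $3\lambda^2\,d\lambda$. Next, \eqref{E2} and \eqref{A3} give $dy_2^3\le-3(1-\kappa^2)y_2^3\,dt+d\cM$. By $y_3^7\le y_2^4\|u\|_9^3$ and \eqref{Sob}, we also have $3K^2y_3^3\le\frac16D(u)+C_Ky_2^3$. Hence \eqref{E3} shows that, for a large $A=A(K,\kappa)$, the process $y_3^3+Ay_2^3+\frac16\int_0^tD(u)\,ds$ is a nonnegative local supermartingale up to the time $\tau$. This bounds the dissipation term.
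\end{proof}

\section{Solutions that blow up}\label{sec4}

In this section $W$ stands for $W_1$. We repeatedly use that the nonlinear term vanishes on shear flows, i.e., on fields of the form $(0,0,\phi(x_1))$. Constants may depend on the solution in Theorem~\ref{Tforced}, which is fixed once and for all.

\subsection{The reference solution}
We first place the singular solution on the torus and connect it to $\varphi$. Gluing with disjoint supports is also used in \cite{CCN}. We need the full limit of the $L^3$ norm to be infinite, which for unforced flows is Seregin's theorem \cite{S}. In our case it follows from the rate in Theorem~\ref{Tforced} by a splitting argument in the style of \cite{Cal}.

\begin{Lemma}[A forced singular solution]\label{Lref}
There are $\Tb\in(0,1]$ and a smooth divergence-free field $U$ on $[0,\Tb)\times\TT^3$, with zero mean and $U(0)=\varphi$, such that
\[
 f:=\partial_tU-\Delta U+\cP((U\cdot\nabla)U)
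\]
is bounded in every $H^k$, and
\[
 \|U(t)\|_2\ge\frac1{\sqrt2},\qquad\lim_{t\uparrow\Tb}\|U(t)\|_3=\infty .
\]
Moreover, the function $\Lambda=1+\|\nabla U\|_2^2$ satisfies $\Lambda\in L^1(0,\Tb)$ and $\Lambda'\le C\Lambda^3$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lref}]
Choose $\lambda\ge1$ with $\mathcal K/\lambda\subset(-1,1)^3$, and set $\Tb=\lambda^{-2}$. Let $\tilde V$ be the periodic extension of $\lambda V(\lambda^2t,\lambda x)$. It has zero mean, as $V$ is divergence-free and compactly supported. Let $\tilde\varphi$ be a smooth shear flow that is odd in $x_1$, vanishes for $|x_1|\le1$, and satisfies $\|\tilde\varphi\|_2=1$. Let $\eta$ be a smooth function of time with $\eta(0)=1$ and $\eta=0$ for $t\ge t_0\Tb$. Define
\[
 U=\eta\varphi+(1-\eta)\tilde\varphi+\tilde V .
\]
At every time, the shear part and $\tilde V$ have disjoint supports. Hence there are no cross terms in the nonlinearity, and $f$ is the projection of the rescaled force plus a smooth shear flow. Also, $\|U\|_2^2\ge\eta^2+(1-\eta)^2\ge1/2$. The integrability of $\Lambda$ is part of Theorem~\ref{Tforced}, and $\Lambda'\le C\Lambda^3$ is the usual enstrophy inequality.

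Suppose that $\|U(s)\|_3\le R$ for times $s$ with $h=\Tb-s$ arbitrarily small. Put $b(t)=e^{(t-s)\Delta}U(s)$ and $z=U-b$. By Lemma~\ref{Lheat} and the smoothing of the heat semigroup,
\[
 \int_s^{\Tb}\|b\|_5^5\,dt\le CR^5,\qquad\int_s^{\Tb}\|b\|_4^4\,dt\le CR^4h^{1/2},\qquad\|b(t)\|_6\le CR(t-s)^{-1/4}.
\]
In the energy identity for $z$, the nonlinear term is at most $(\|b\|_4^2+\|b\|_5\|z\|_{10/3})\|\nabla z\|_2$. Using $\|z\|_{10/3}\le C\|z\|_2^{2/5}\|\nabla z\|_2^{3/5}$, we get
\[
 \frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le C\bigl(1+\|b\|_4^4+\|b\|_5^5\|z\|_2^2\bigr),\qquad z(s)=0 .
\]
Thus $\int_s^{\Tb}\|\nabla z\|_2^2\,dt\le C_Rh^{1/2}$. Consequently, $\|U(t')\|_6\le C_Rh^{-1/4}$ for some $t'\in[s+h/4,s+h/2]$.

We now use Duhamel's formula. The bound
\[
 \|U(t)\|_6\le\|U(t')\|_6+C\int_{t'}^t(t-t'')^{-3/4}\|U(t'')\|_6^2\,dt''+Ch
\]
shows that $\|U\|_6\le C_Rh^{-1/4}$ on $[t',t'+\theta h]$ for some $\theta=\theta(R)\in(0,1/4)$. Two further applications, in $L^{12}$ and then in $L^\infty$, give $\|U(t'+\theta h)\|_\infty\le C_Rh^{-1/2}$. On the other hand, Theorem~\ref{Tforced} bounds this norm from below by $ch^{-1/2-\gamma}$. This is a contradiction for small $h$.
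\end{proof}

\subsection{Following the reference solution by noise}
Let $\chi$ equal $1$ on $[0,1/8]$, vanish on $[1/4,\infty)$, and be linear in between. For $0\le t<\Tb$, define
\begin{equation}\label{Sigma}
 \Sigma(t,u)=\frac\kappa4\,\chi(\|w\|_3)\,\frac{w}{\|w\|_3+\Lambda(t)^{-2}},\qquad w=u-U(t).
\end{equation}
If $\Sigma(t,u)\ne0$, then $\|u\|_2\ge1/\sqrt2-1/4>1/4$. Therefore
\begin{equation}\label{Sigmabound}
 \|\Sigma(t,u)\|_2\le\|\Sigma(t,u)\|_3\le\kappa\|u\|_2 .
\end{equation}
The map $\Sigma(t,\cdot)$ is Lipschitz on $\Ls$ with the constant $C\kappa\Lambda(t)^2$. By Lemma~\ref{Lref}, it vanishes on any given ball of $\Ls$ when $t$ is close to $\Tb$. Hence $\Sigma$ satisfies \eqref{A1}, with $L_R$ independent of $t$. Put $r_1=1/(64C_S)$.

\begin{Lemma}[Blow-up from a neighborhood of $\varphi$]\label{Ltrack}
Let $\sigma$ satisfy \eqref{A1} and \eqref{A2}. Suppose that, for some $t_1\ge0$, we have $\sigma(t,u)=\Sigma(t-t_1,u)$ whenever $t_1\le t<t_1+\Tb$ and $\|u\|_2>1/4$. Then
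\[
 \PP(\mathcal B\mid\cF_{t_1})\ge\exp\bigl(-C(1+\kappa^{-2})\bigr)
\]
on the event where $T^*>t_1$ and $\|\nabla(u(t_1)-\varphi)\|_2\le r_1$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Ltrack}]
We may take $t_1=0$ and work on the given event. Let $w=u-U$, and let $\zeta$ be the minimum of $\Tb$, $T^*$, and the first time at which $\|w\|_3=1/8$. On $[0,\zeta)$,
\[
 dw=\bigl(\Delta w-\cP((u\cdot\nabla)w+(w\cdot\nabla)U)-f\bigr)dt+s\,w\,dW,\qquad s=\frac{\kappa/4}{\|w\|_3+\Lambda^{-2}} .
\]
Let $Z=\exp(\int_0^ts\,dW-\frac12\int_0^ts^2\,dt')$. The process $v=w/Z$ solves, path by path, the linear equation
\[
 \partial_tv-\Delta v+\cP\bigl((u\cdot\nabla)v+(v\cdot\nabla)U\bigr)=-f/Z .
\]
Here $v(0)\in H^1$, and the drift $u$ belongs to the Prodi-Serrin class $L^5_t$ for $t<\zeta$. Therefore $v\in C([0,t];H^1)\cap L^2(0,t;H^2)$ for all $t<\zeta$.

Define
\[
 X=16C_S\Lambda\|\nabla w\|_2=16C_S\Lambda Z\|\nabla v\|_2 .
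\]
Since $\Lambda(0)=2$, we have $X(0)\le1/2$. Let $\tau$ be the first time in $[0,\zeta)$ at which $X=1$, and set $\tau=\zeta$ if there is none. In the latter case $\|w\|_3\le1/16$ and $\|\nabla w\|_2\le1$ on $[0,\zeta)$, so Lemma~\ref{Lmax} forces $\zeta=\Tb$. Moreover, on $\{\tau=\Tb\}$ we have $\|u(t)\|_3\ge\|U(t)\|_3-1/16\to\infty$. Thus $\{\tau=\Tb\}\subseteq\mathcal B$, and it suffices to estimate the probability of this event.

On $[0,\tau)$ we have $\|\nabla u\|_2+\|\nabla U\|_2\le C\Lambda^{1/2}$. Testing the equation for $v$ with $-\Delta v$, and using the Sobolev and Agmon inequalities, we get
\[
 \frac12\frac d{dt}\|\nabla v\|_2^2+\|\Delta v\|_2^2\le C\Lambda^{1/2}\|\nabla v\|_2^{1/2}\|\Delta v\|_2^{3/2}+\frac{\|\nabla f\|_2\|\nabla v\|_2}Z .
\]
Hence $d\|\nabla v\|_2\le C(\Lambda^2\|\nabla v\|_2+1/Z)\,dt$. Together with $\Lambda'\le C\Lambda^3$ and $dZ=sZ\,dW$, this gives
\begin{equation}\label{dX}
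 dX\le C_1(\Lambda^2X+\Lambda)\,dt+sX\,dW,
\end{equation}
where $C_1$ does not depend on $\kappa$. If $X\ge1/(2\Lambda)$, then $\Lambda^{-2}\le32C_S\|\nabla w\|_2$, so that $\|w\|_3+\Lambda^{-2}\le33C_S\|\nabla w\|_2$. Therefore
\begin{equation}\label{sX}
 sX\ge\frac{\kappa\Lambda}9\qquad\text{if }X\ge\frac1{2\Lambda}.
\end{equation}

Let $n=2+324C_1/\kappa^2$. By \eqref{dX}, we have $d(1-X)^n\ge I\,dt+d\cM$ up to the time $\tau$, where
\[
 I=n(1-X)^{n-2}\Bigl(\frac{n-1}2s^2X^2-C_1(1-X)(\Lambda^2X+\Lambda)\Bigr).
\]
If $X\ge1/(2\Lambda)$, then \eqref{sX} shows that the expression in parentheses is at least $\bigl((n-1)\kappa^2/162-2C_1\bigr)\Lambda^2\ge0$. If $X<1/(2\Lambda)$, then $\Lambda^2X+\Lambda\le3\Lambda/2$ and $1-X\ge1/2$. In both cases,
\[
 I\ge-3nC_1\Lambda\,(1-X)^n .
\]
It follows that $\exp(3nC_1\int_0^{t\wedge\tau}\Lambda)\,(1-X(t\wedge\tau))^n$ is a bounded submartingale on $[0,\Tb)$. It vanishes on $\{\tau\le t\}$. Hence, for $t<\Tb$,
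\[
 \PP(\tau>t\mid\cF_0)\ge2^{-n}\exp\Bigl(-3nC_1\int_0^{\Tb}\Lambda\,dt'\Bigr).
\]
Since $\Lambda$ is integrable, letting $t\uparrow\Tb$ completes the proof.
\end{proof}

\subsection{Reaching the neighborhood of $\varphi$}
It remains to bring a small datum to the neighborhood in Lemma~\ref{Ltrack}, with the required probability.

\begin{proof}[Proof of Theorem~\ref{T2}]
For (i) and (ii), we use a coefficient that is periodic in time. Let $\Gamma$ be a linear operator with $\|\Gamma u\|_2\le\kappa\|u\|_2$ and $\|\Gamma u\|_3\le2\kappa\|u\|_3$. Let $L>0$ and $T_1=L+\Tb$. For $n=0,1,2,\dots$, set
\begin{equation}\label{sched}
 \sigma(t,u)=\begin{cases}\Gamma u,&nT_1\le t<nT_1+L,\\ \chi(\|u\|_2)\Gamma u+\Sigma(t-nT_1-L,u),&nT_1+L\le t<(n+1)T_1 .\end{cases}
\end{equation}
We call the intervals in the first line \emph{free}. The two terms in the second line have disjoint supports in $u$. By \eqref{Sigmabound}, the assumptions \eqref{A1}--\eqref{A3} hold with $K=2\kappa$. We have $\sigma(t,u)=\Gamma u$ whenever $t$ lies in a free interval or $\|u\|_2\le1/8$. Lemma~\ref{Ltrack} applies at the right endpoint of every free interval.

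\smallskip
(i) Take $\Gamma u=\kappa u$ and $L=1$, and let $p=1+2/\kappa^2$. Put
\[
 a(t)=\epsilon\exp\bigl(\kappa W(t)-(1+\kappa^2/2)t\bigr).
\]
Then $u=a\varphi$ as long as $a$ has not exceeded $1/8$ outside the free intervals. Let $\theta$ be the first time at which $a=1/16$. The process $a^p$ is a continuous martingale that tends to zero, so $\PP(\theta<\infty)=(16\epsilon)^p$.

On $\{\theta<\infty\}$, let $[t_1-1,t_1)$ be the first free interval that starts after $\theta$. Then $t_1-\theta\le3$. Let $h$ equal $-\log16$ on $[\theta,t_1-1]$ and increase linearly to $h(t_1)=0$. We use the Cameron-Martin bound
\[
 \PP(\sup|W-g|\le r)\ge\exp\bigl(-\tfrac12\|g'\|_{L^2}^2\bigr)\,\PP(\sup|W|\le r),\qquad g(0)=0,
\]
for the Brownian motion restarted at $\theta$. Since $\kappa\le\sqrt2$, the event $\{|\log a-h|\le r_1/2\text{ on }[\theta,t_1]\}$ has probability at least $\exp(-C/\kappa^2)$, conditionally on $\cF_\theta$. On this event $a\le1/8$ up to the time $t_1-1$. Hence $u(t_1)=a(t_1)\varphi$, with $|a(t_1)-1|\le r_1$. We apply Lemma~\ref{Ltrack} to each of the countably many values of $t_1$ and obtain
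\[
 \PP(\mathcal B)\ge(16\epsilon)^p\exp\bigl(-C(1+\kappa^{-2})\bigr)\ge(c\epsilon)^p .
\]

(ii) Let $\Pi$ be the orthogonal projection onto the span of $\varphi$ and $\partial_1\varphi$, and take $\Gamma=\kappa\partial_1\Pi$. Then $\|\Gamma u\|_2\le\kappa\|u\|_2$ and $\|\Gamma u\|_\infty\le\sqrt2\kappa\|u\|_2$. Put
\[
 \mu=\frac{\kappa^2}2-1>0,\qquad L=\frac{\log16}\mu,\qquad t_1=nT_1+L,\qquad\epsilon_n=e^{-\mu t_1}.
\]
The function $\epsilon_ne^{\mu t}$ is at most $1/16$ for $t\le nT_1$. By It\^o's formula, the solution with the datum $\epsilon_n\varphi$ is therefore
\[
 u(t,x)=\epsilon_ne^{\mu t}\bigl(0,0,\sqrt2\cos(x_1+\kappa W(t))\bigr),\qquad0\le t\le t_1 .
\]
It follows that $\|\nabla(u(t_1)-\varphi)\|_2\le\operatorname{dist}(\kappa W(t_1),2\pi\mathbb Z)$. The variance $\kappa^2t_1$ is at least $2\log16$, so this distance is at most $r_1$ with probability at least an absolute constant. Lemma~\ref{Ltrack} gives $\PP(\mathcal B)\ge c$.

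\smallskip
(iii) Define
\[
 \sigma(t,u)=\frac\kappa{4C_S}\|u-(u,\varphi)\varphi\|_3\,\varphi,\qquad0\le t<1 .
\]
Set $\sigma(t,u)=\Sigma(t-1,u)$ for $1\le t<1+\Tb$, and $\sigma=0$ afterwards. Since $\|u-(u,\varphi)\varphi\|_3\le(1+\sqrt2)\|u\|_3$, the assumptions \eqref{A1}--\eqref{A3} hold. If $u_0$ is a shear flow that is odd in $x_1$, then $u(t)=e^{t\Delta}u_0+A(t)\varphi$ for $t\le1$, where
\begin{equation}\label{Gauss}
 A(t)=\frac\kappa{4C_S}\int_0^te^{-(t-s)}\|e^{s\Delta}u_0\|_3\,dW(s).
\end{equation}

Fix $n$. Choose smooth even functions $\chi_1,\dots,\chi_n$ of $x_1$, with values in $[0,1]$ and disjoint supports, such that $\|\chi_k\|_3^3\ge1/(2n)$. For a large integer $N$, put
\[
 \Phi=\sum_{k=1}^n\chi_k\cos(N^kx_1).
\]
Then $\Phi$ is even and $\|\Phi\|_\infty\le1$. Let $t=\theta N^{-2k}$ with $\theta\in[1,2]$. The operator $N^{-k}e^{t\Delta}\partial_1$ acts at the frequency $N^k\xi$ as multiplication by the bounded function $i\xi e^{-\theta\xi^2}$. Expanding each $\chi_j$ in a Fourier series and using dominated convergence, we find that
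\[
 N^{-k}e^{t\Delta}\Phi'+e^{-\theta}\chi_k\sin(N^kx_1)\to0\qquad\text{as }N\to\infty,
\]
uniformly in $x_1$ and $\theta$. Also, $\|\chi_k\sin(N^kx_1)\|_3^3\to\frac4{3\pi}\|\chi_k\|_3^3$. Summing over the disjoint intervals $[N^{-2k},2N^{-2k}]$, we obtain, for $N=N(n)$ large,
\[
 \int_0^1\|e^{t\Delta}\Phi'\|_3^2\,dt\ge c\,n\cdot n^{-2/3}=c\,n^{1/3}.
\]

Let $\Psi_n=\epsilon_n(0,0,\Phi)$ and $u_0=\partial_1\Psi_n$, where $\epsilon_n>0$ is chosen so that the centered Gaussian variable $A(1)$ in \eqref{Gauss} has variance $1$. Then $\|\Psi_n\|_\infty\le\epsilon_n\le C\kappa^{-1}n^{-1/6}\to0$. For large $n$ we have $\|\nabla e^{\Delta}u_0\|_2\le C\epsilon_n\le r_1/2$. Moreover, $|A(1)-1|\le r_1/2$ with a probability that is an absolute positive constant. Lemma~\ref{Ltrack} with $t_1=1$ completes the proof.
\end{proof}

\begin{Remark}\label{R3}
Let $u$ be the solution constructed in (i). For $t<T^*$, the coefficient \eqref{sched} along $u$ has the form $\kappa\chi_tu(t)+\Sigma_t$. Here $\chi_t\in[0,1]$, at most one of $\chi_t$ and $\Sigma_t$ is nonzero, and $\|\Sigma_t\|_3\le\kappa\|u(t)\|_2$. Define
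\[
 \tilde\sigma(t,\omega,v)=\mathbf 1_{\{t<T^*\}}\Bigl(\kappa\chi_tv+\frac{(v,u(t))}{\|u(t)\|_2^2}\,\Sigma_t\Bigr),
\]
where the second term is zero if $\Sigma_t=0$. This coefficient is progressively measurable and linear in $v$, and its norms on $L^2$ and on $L^3$ are at most $\kappa$. The process $u$ also solves \eqref{SNSE} with the coefficient $\tilde\sigma$, so it blows up with probability at least $(c\epsilon)^{1+2/\kappa^2}$. Thus \eqref{main} is also optimal among random coefficients with a small global Lipschitz constant.
\end{Remark}

\end{document}
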